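\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{result}{Result}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}

\title{Sample-path large deviations for general additive functionals of the reflected random walk: necessary and sufficient conditions}
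\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which nonnegative additive functionals $\sum f(X_i)$ of the Lindley recursion satisfy a sample-path large deviation principle (LDP) in the $M_1'$ topology with a sublinear speed and a good, nondegenerate rate function. The increments need only a negative drift and a light right tail. For every unbounded nondecreasing $f$, we show that the area under a busy period has logarithmic tail $-Q$, where $Q$ is an explicit concave function. On the scale of the law of large numbers, the LDP holds if and only if $Q$ is regularly varying with positive index. If $f$ grows subexponentially, we also find all LDPs with a good rate function and a sublinear speed, for every normalization of the centered sums.
\end{abstract}

\section{Introduction}

In this paper we characterize the additive functionals of Lindley's recursion that obey a sample-path large deviation principle (LDP) with a sublinear speed. The recursion $X_{k+1}=(X_k+U_{k+1})^+$ generates the waiting times of the GI/GI/1 queue. If a wait of length $x$ costs $f(x)$, then $\sum_{i\le k}f(X_i)$ is the running cost.

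For bounded $f$, such sums belong to the theory initiated by Donsker and Varadhan \cite{DV}; see also \cite{KM}. Unbounded costs behave differently, because a single long busy period can produce the whole deviation. Bazhba, Blanchet, Rhee and Zwart \cite{BBRZ} established this for $f(x)=x^p$. They proved an LDP for $\bar Y_n(\cdot)=n^{-1}\sum_{i\le n\cdot}X_i^p$ with speed $n^{1/(1+p)}$. Their rate function charges each jump a power of its size, times a constant defined by a variational problem over paths. They assume that both tails of the increments are light and that both have an exact logarithmic decay rate. To our knowledge, this is the most general sample-path LDP with sublinear speed available for $\bar Y_n$. Our contributions are the following.

A) We replace $x^p$ by an arbitrary unbounded nondecreasing $f$. We define a concave function $Q$ explicitly in terms of $f$ and the cumulant generating function of the increments. Theorem~\ref{thm:main} states that $\bar Y_n$ satisfies an LDP with a good, nondegenerate rate function, at any speed, \emph{if and only if} $Q$ is regularly varying with positive index. No growth condition is placed on $f$. No condition is placed on the left tail of the increments or on the regularity of the right tail.

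B) Theorem~\ref{thm:borel} gives the corresponding criterion for every Borel $f\ge0$, in terms of a less explicit function. It shows that only one family of rate functions, with a single shape parameter, can occur at sublinear speed. Its proof applies to any Markov chain started at an atom whose return time has an exponential moment. An extension of the regenerative method to general chains was proposed in \cite{BBRZ}.

C) For nondecreasing $f$ of subexponential growth, Theorem~\ref{thm:scales} allows an arbitrary normalization $b_n$ in place of $n$ and lists all LDPs with a good rate function and a sublinear speed. For $f(x)=x^p$ this covers the whole range $\sqrt n\ll b_n\ll n^{1+p}$, including the scale at which Gaussian fluctuations and long busy periods compete. Theorem~\ref{thm:tail} gives the logarithmic upper tail of the total cost, whether or not an LDP holds.

The criterion is sensitive to more than the order of growth of $f$. There are nondecreasing functions bounded above and below by positive multiples of $x$ for which no LDP as in A) exists. For $f(x)=\log(1+x)$ the LDP holds with a speed of order $n/\log n$, and continuous deviations have finite cost, which never happens for powers.

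The explicit results rest on Theorem~\ref{thm:busy}, a two-sided bound for the area under a busy period whose constants do not depend on $f$. A general $f$ has no scaling property, so this bound cannot be obtained by contraction from a single LDP for the random walk. We split the excursion at its maximum and tilt each increment by an amount that depends on the height. The ascent is read forwards in time and the descent backwards. Monotonicity of $f$ then gives an exact convexity inequality on each part.

Several earlier works are close to ours. For $f(x)=x$, Duffy and Meyn \cite{DM14} found the busy period constant in closed form, also for dependent input. Perfilev and Wachtel \cite{PW} obtained exact asymptotics in the lattice case, and our upper bound is a height-dependent counterpart of their Chebyshev estimate with time-dependent tilts. The M/M/1 queue is treated in \cite{BGM}, and powers of Langevin diffusions in \cite{BBLZ}. Related calculations in the physics literature include \cite{MM,Smith}.

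For independent Weibull-like summands, the jump rate function appears in \cite{Gantert,BBRZ20}. The transition from the Gaussian range goes back to Nagaev \cite{Nagaev}, and we use the truncation level of Brosset, Klein, Lagnoux and Petit \cite{BKLP}. Necessary and sufficient conditions for independent summands were studied in \cite{Arcones,EL}, and Gaussian moderate deviations for chains with an atom in \cite{DG}. We take the decomposition into cycles and the topology from \cite{BBRZ,BBRZ20}; the topology originates in \cite{PuW}. Our proofs do not use the theorems of \cite{BBRZ}.

We do not treat linear speed, for which see \cite{DM10} when $f(x)=x$. For normalizations other than $n$, our classification requires $f$ to be asymptotically increasing and of subexponential growth.

Section~\ref{sec:results} states the results. Section~\ref{sec:paths} derives the sample-path statements from the busy period asymptotics, which are proved in Section~\ref{sec:busy}. Analytic lemmas are proved in Section~\ref{sec:technical}, and an appendix lists the results quoted from the literature.

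\section{Model description and main results}\label{sec:results}

\subsection{Preliminaries}

Let $U,U_1,U_2,\dots$ be i.i.d.\ real random variables. Put $S_m\triangleq U_1+\dots+U_m$, $X_0\triangleq0$, $X_{k+1}\triangleq(X_k+U_{k+1})^+$ and $\Lambda(\theta)\triangleq\log\E e^{\theta U}$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
$\P(U>0)>0$, and $\Lambda(\theta)<0$ for some $\theta>0$.
\end{assumption}

The second condition says that the right tail of $U$ is light and that $\E U\in[-\infty,0)$. The constants
\[
\beta\triangleq\sup\{\theta\ge0:\Lambda(\theta)\le0\},\qquad \gamma\triangleq-\inf_{\theta\ge0}\Lambda(\theta)
\]
lie in $(0,\infty)$. By Fatou's lemma $\Lambda(\beta)\le0$. Hence $\Lambda$ is continuous and strictly convex on $[0,\beta]$, with a unique minimizer $\theta_0\in(0,\beta]$. For $u\in[0,\gamma]$ write
\[
\{\theta\ge0:\Lambda(\theta)\le-u\}=[\vartheta^-(u),\vartheta^+(u)],\qquad \Delta(u)\triangleq\vartheta^+(u)-\vartheta^-(u),
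\]
and put $\Delta(u)\triangleq0$ for $u>\gamma$. The function $\Delta$ is continuous and nonincreasing, $\Delta(0)=\beta$, and $\Delta(u)>0$ exactly when $u<\gamma$.

Let $T_0\triangleq0$ and $T_j\triangleq\inf\{k>T_{j-1}:X_k=0\}$. For a Borel function $f:[0,\infty)\to[0,\infty)$, the length and the area of the $j$th cycle are
\[
\tau_j\triangleq T_j-T_{j-1},\qquad W_j\triangleq\sum_{T_{j-1}<i\le T_j}f(X_i).
\]
We write $\tau=\tau_1$ and $W=W_1$, and we exclude the trivial case in which $W=0$ a.s. Chernoff's bound gives $\P(\tau>m)\le e^{-\gamma m}$ for integers $m\ge0$. Put $\lambda\triangleq\E W/\E\tau$ and, if $\lambda<\infty$, $\sigma^2\triangleq\Var(W-\lambda\tau)/\E\tau$. Given numbers $b_n>0$, we study
\[
\bar Y_n(t)\triangleq\frac1n\sum_{i\le nt}f(X_i),\qquad
\hat Y_n(t)\triangleq\frac1{b_n}\sum_{i\le nt}\big(f(X_i)-\lambda\big),\qquad t\in[0,1].
\]

\begin{definition}
Let $\D$ be the space of c\`adl\`ag paths on $[0,1]$, with the convention $\xi(0-)=0$. The extended completed graph of $\xi$ consists of the points $(u,t)$ with $u$ between $\xi(t-)$ and $\xi(t)$. A parametrization of $\xi$ is a continuous map $(u(\cdot),t(\cdot))$ from $[0,1]$ onto this graph that traverses it in order. The distance $d_{M_1'}(\xi,\xi')$ is the infimum of $\|u-u'\|_\infty+\|t-t'\|_\infty$ over the parametrizations of $\xi$ and $\xi'$.
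\end{definition}

We always equip $\D$ with this metric. It is dominated by the uniform metric, and $\xi\mapsto\xi(1)$ and $\xi\mapsto\|\xi\|_\infty$ are continuous. Adding a fixed continuous path that vanishes at $0$ is a homeomorphism.

A \emph{speed} is a positive sequence $v_n\to\infty$. Random paths $\xi_n$ satisfy the LDP with speed $v_n$ and lower semicontinuous rate function $I$ if, for all Borel sets $B$,
\[
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac{\log\P(\xi_n\in B)}{v_n}\le\limsup_{n\to\infty}\frac{\log\P(\xi_n\in B)}{v_n}\le-\inf_{\bar B}I .
\]
The rate function is \emph{good} if its level sets are compact. We call it \emph{nondegenerate} if it is finite at more than one path.

Let $e(t)\triangleq t$, and let $\D^\uparrow$ be the set of nonnegative nondecreasing paths. We identify $\zeta\in\D^\uparrow$ with the measure on $[0,1]$ whose distribution function is $\zeta$. Thus $\zeta(\{t\})$ is the jump at $t$. The non-atomic part of $\zeta$ is denoted by $\zeta^{(c)}$.

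\subsection{Sample-path large deviations}

\begin{definition}
The function $f$ is \emph{asymptotically increasing} if it is locally bounded, $f(x)\to\infty$, and $f(x)\sim f^*(x)\triangleq\sup_{y\le x}f(y)$ as $x\to\infty$.
\end{definition}

This class contains all unbounded nondecreasing functions, and all locally bounded regularly varying functions of positive index (Result~\ref{res:rv}). For $f$ in this class, define
\begin{equation}\label{eq:Q}
A(\ell)\triangleq\int_0^\infty\Delta\big(\ell f^*(x)\big)\,dx,\qquad
Q(w)\triangleq\inf_{\ell>0}\{\ell w+A(\ell)\},\quad w\ge0 .
\end{equation}
Thus $A(\ell)$ is the area of the region $\{(x,\theta)\in[0,\infty)^2:\Lambda(\theta)+\ell f^*(x)\le0\}$. The function $Q$ is nonnegative, nondecreasing and concave. Whenever $f^*(x)>0$ and $0<u<\gamma$,
\begin{equation}\label{eq:Qbounds}
\min\Big\{\frac{uw}{f^*(x)},\ \Delta(u)x\Big\}\le Q(w)\le\frac{\gamma w}{f^*(x)}+\beta x .
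\end{equation}
For the upper bound take $\ell=\gamma/f^*(x)$. For the lower bound distinguish $\ell\ge u/f^*(x)$ from $\ell<u/f^*(x)$. In particular, $Q(w)\to\infty$ and $Q(w)=o(w)$. Taking $x=L\log w$ with $L$ large shows that
\begin{equation}\label{eq:subexp}
\log f(x)=o(x)\quad\Longrightarrow\quad Q(w)/\log w\to\infty .
\end{equation}

For $\alpha\in(0,1]$ and $\xi\in\D$, put $\zeta=\xi-\lambda e$ and
\[
I_\alpha(\xi)\triangleq
\begin{cases}
\sum_{t\in[0,1]}\zeta(\{t\})^\alpha&\text{if }\alpha<1,\ \zeta\in\D^\uparrow\text{ and }\zeta^{(c)}=0,\\
\zeta(1)&\text{if }\alpha=1\text{ and }\zeta\in\D^\uparrow,\\
\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $f$ be asymptotically increasing. The following are equivalent.
\begin{itemize}
\item[(a)] $\bar Y_n$ satisfies an LDP with some speed and a good, nondegenerate rate function.
\item[(b)] $Q$ is regularly varying with some index $\alpha\in(0,1]$.
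\end{itemize}
In this case $\lambda<\infty$, and $\bar Y_n$ satisfies the LDP with speed $Q(n)$ and rate function $I_\alpha$. Every LDP as in (a) has speed $v_n\sim Q(n)/c$ and rate function $cI_\alpha$ for some $c\in(0,\infty)$.
\end{theorem}

Formula \eqref{eq:Q} cannot serve for all Borel functions, since a lattice walk does not see the values of $f$ off the lattice. In general we use
\[
\nu(w)\triangleq\min\{k:W_1+\dots+W_k>w\},\qquad R(w)\triangleq-\log\E\,2^{-\nu(w)} .
\]

\begin{theorem}\label{thm:borel}
Let $f\ge0$ be Borel. Then $\bar Y_n$ satisfies an LDP with some speed $v_n=o(n)$ and a good, nondegenerate rate function if and only if $R(w)=o(w)$ and $R$ is regularly varying with some index $\alpha\in(0,1]$. In this case the last two sentences of Theorem~\ref{thm:main} hold with $R$ in place of $Q$.
\end{theorem}

We turn to general normalizations. Let $\mathcal Q$ consist of the finite, nonnegative, concave and unbounded functions on $(0,\infty)$, together with the function identically equal to $\infty$. A finite member of $\mathcal Q$ is positive and strictly increasing. For $q\in\mathcal Q$ set $q(0)\triangleq0$ and $q'(0)\triangleq\lim_{x\downarrow0}q(x)/x\in(0,\infty]$. For $\kappa\in[0,\infty)$ define
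\[
G_\kappa(\varphi)\triangleq\frac1{2\kappa}\int_0^1\dot\varphi(t)^2dt,\qquad
J_q(\zeta)\triangleq\sum_{t\in[0,1]}q\big(\zeta(\{t\})\big)+q'(0)\,\zeta^{(c)}(1),
\]
\[
I_{\kappa,q}(\xi)\triangleq\inf\{G_\kappa(\varphi)+J_q(\zeta):\xi=\varphi+\zeta\}.
\]
Here $\varphi$ ranges over the absolutely continuous paths with $\varphi(0)=0$, and $\zeta$ over $\D^\uparrow$. We use the conventions $0/0=0\cdot\infty=0$ and $x/0=\infty$ for $x>0$.

\begin{theorem}\label{thm:scales}
Let $f$ be asymptotically increasing with $\log f(x)=o(x)$. Then $\lambda<\infty$ and $0<\sigma^2<\infty$. Let $b_n>0$ be arbitrary and let $v_n=o(n)$ be a speed. Then $\hat Y_n$ satisfies an LDP with speed $v_n$ and a good rate function if and only if the limits
\[
\kappa=\lim_{n\to\infty}\frac{\sigma^2nv_n}{b_n^2},\qquad q(x)=\lim_{n\to\infty}\frac{Q(b_nx)}{v_n}\quad(x>0)
\]
exist, with $\kappa<\infty$ and $q\in\mathcal Q$. The rate function is then $I_{\kappa,q}$.
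\end{theorem}

For the upper tail of the total cost, these limits need not exist.

\begin{theorem}\label{thm:tail}
Let $f$ be as in Theorem~\ref{thm:scales}. If $b_n/\sqrt n\to\infty$ and $Q(b_n)=o(n)$, then
\[
-\log\P\Big(\sum_{i=1}^nf(X_i)>\lambda n+b_n\Big)\sim\inf_{0\le w\le b_n}\Big\{\frac{(b_n-w)^2}{2\sigma^2n}+Q(w)\Big\}.
\]
\end{theorem}

To specialize these results, put
\[
B(p)\triangleq(1+p)\Big(\frac1p\int_0^\beta\big(-\Lambda(\theta)\big)^{1/p}d\theta\Big)^{p/(1+p)}\quad(p>0),\qquad B(0)\triangleq\gamma .
\]

\begin{corollary}\label{cor:rv}
Let $f$ be asymptotically increasing and regularly varying with index $p\ge0$, and let $\alpha=1/(1+p)$. Then $Q(xf(x))\sim B(p)x$, and $Q$ is regularly varying with index $\alpha$. If $f(x)=x^p$ with $p>0$, then $Q(w)=B(p)w^\alpha$, and $\hat Y_n$ satisfies the following LDPs.
\begin{center}
\begin{tabular}{lll}
normalization&speed&rate function\\\hline
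$n^{1/2}\ll b_n\ll n^{(1+p)/(1+2p)}$&$b_n^2/n$&$I_{\sigma^2,\infty}$ (Gaussian)\\
$b_n=n^{(1+p)/(1+2p)}$&$n^{1/(1+2p)}$&$I_{\sigma^2,Q}$ (Gaussian part and jumps)\\
$n^{(1+p)/(1+2p)}\ll b_n\ll n^{1+p}$&$b_n^\alpha$&$I_{0,Q}$ (jumps only)
\end{tabular}
\end{center}
If $\liminf b_n/n^{1+p}>0$, every good rate function at a sublinear speed is degenerate.
\end{corollary}

The case $f(x)=x^p$, $b_n=n$ is Theorem~2.1 of \cite{BBRZ}, now under Assumption~\ref{ass} alone. The variational constant $\mathcal B_0^*$ of that paper equals $B(p)$, and $B(1)$ is the constant of \cite{DM14}.

A light right tail is necessary in this case whenever $\E U\in(-\infty,0)$. Indeed, given $U_1>Ln^\alpha$, the walk stays above $Ln^\alpha/2$ for $Ln^\alpha/(4|\E U|)$ steps with probability tending to one. If $L$ is large, this forces $\bar Y_n(1)>x$. A bound $\P(\bar Y_n(1)>x)\le e^{-cn^\alpha}$ therefore gives $\P(U>Ln^\alpha)\le2e^{-cn^\alpha}$ for large $n$.

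\begin{example}\label{ex}
(i) If $f(x)=\log(1+x)$, then $Q(w)\sim\gamma w/\log w$, and the rate function of $\bar Y_n$ is $I_1$.

(ii) If $f(x)=\exp(x^r)$ with $0<r<1$, then $Q(w)\sim\beta(\log w)^{1/r}$.

(iii) Let $f(x)=a^{\lfloor\log_ax\rfloor}$ and $f(0)=0$, so that $x/a\le f(x)\le x$. If $a$ is large, then $Q$ is not regularly varying.

In (ii) and (iii), statement (a) of Theorem~\ref{thm:main} fails, while Theorem~\ref{thm:tail} still applies.
\end{example}

\subsection{Busy period asymptotics}

The function $Q$ enters through the following theorem, proved in Section~\ref{sec:busy}.

\begin{theorem}\label{thm:busy}
There are positive constants $C$ and $c_\eps$, depending only on the law of $U$ and, in the second case, on $\eps>0$, such that
\begin{equation}\label{eq:busy}
c_\eps e^{-(1+\eps)Q(w)}\le\P(W>w)\le C\big(1+Q(w)\big)^4e^{-Q(w)}
\end{equation}
for every unbounded nondecreasing $f\ge0$ and every $w\ge0$. For every asymptotically increasing $f$,
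\begin{equation}\label{eq:busyasy}
-\log\P(W>w)\sim Q(w),\qquad w\to\infty .
\end{equation}
\end{theorem}

\section{Proof of the sample-path LDPs}\label{sec:paths}

The arguments of this section use only regeneration. Let $Z_1,Z_2,\dots$ be nonnegative random variables, cut into i.i.d.\ cycles by times $0=T_0<T_1<\cdots$, and suppose that $\tau=T_1$ has an exponential moment. Define $\tau_j,W_j,\lambda,\sigma^2,\bar Y_n,\hat Y_n$ as before, with $Z_i$ in place of $f(X_i)$. In Sections~\ref{sub:cycles}--\ref{sub:nec}, $Q:[0,\infty)\to[0,\infty)$ is any function such that
\begin{itemize}
\item[(H1)] $Q$ is nondecreasing and subadditive, and $-\log\P(W>w)\sim Q(w)$;
\item[(H2)] $Q(w)=o(w)$.
\end{itemize}
In Sections~\ref{sub:cycles} and \ref{sub:suff} we also assume
\begin{itemize}
\item[(H3)] $Q(w)/\log w\to\infty$.
\end{itemize}
Under (H3), $W$ has all moments, so $\sigma^2<\infty$. Also $\sigma^2>0$, since otherwise $W=\lambda\tau$ would contradict (H2). Put
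\[
\kappa_n\triangleq\sigma^2nv_n/b_n^2,\qquad q_n(x)\triangleq Q(b_nx)/v_n\quad(x>0),\qquad q_n(0)\triangleq0 .
\]
Each $q_n$ is nondecreasing and subadditive, so $q_n(x)\le\lceil x/y\rceil q_n(y)$ for $x,y>0$.

\subsection{Small and large cycles}\label{sub:cycles}

Call $(b_n,v_n)$ \emph{admissible} if $v_n\to\infty$, $v_n=o(n)$, $\kappa_n\to\kappa<\infty$ and $\liminf q_n(1)>0$. We fix such a pair. Everything in this subsection and the next remains valid when $n$ runs through a subsequence. Define
\[
c_n\triangleq b_n/v_n,\qquad m_n\triangleq n/\E\tau,\qquad r_n\triangleq\sqrt{(v_n+\log n)(b_n\wedge n)} .
\]
Admissibility gives $b_n/\sqrt n\to\infty$ and $v_n=O(Q(b_n))=o(b_n)$. Hence $c_n\to\infty$ and $v_n+\log n\ll r_n\ll b_n\wedge n$.

Cycle $j$ is \emph{large} if $W_j>c_n$. Let $\zeta_n(t)$ be $b_n^{-1}$ times the sum of those $Z_i$, $i\le nt$, that belong to large cycles. Set
\[
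\eta_j\triangleq W_j\one\{W_j\le c_n\}-\lambda\tau_j,\quad
\Sigma_n(x)\triangleq\frac1{b_n}\sum_{j\le x}\eta_j,\quad
H_n\triangleq\frac1{v_n}\sum_{j\le n}Q(W_j)\one\{W_j>c_n\}.
\]
If $x_{n,j}$ is the mass that cycle $j$ contributes to $\zeta_n$, then
\begin{equation}\label{eq:H}
q_n(\zeta_n(1))\le\sum_jq_n(x_{n,j})\le H_n .
\end{equation}
By monotonicity of $Q$, this includes the cycle in progress at time $n$.

For an integer $K\ge1$, let $\varphi_n$ be the polygonal path with nodes $\varphi_n(k/K)=\Sigma_n(km_n/K)$, $0\le k\le K$. Let $D_n\in\R^K$ be the vector of its increments. A polygonal path that starts at $0$ and has increments $z\in\R^K$ has $G_\kappa$-value $g(z)\triangleq K|z|^2/(2\kappa)$.

\begin{lemma}\label{lem:mgf}
For $\theta\in\R$ and $\rho\in[0,1)$,
\[
\frac{m_n}{v_n}\log\E\exp\big\{\theta\eta_1/c_n+\rho Q(W)\one\{W>c_n\}\big\}\longrightarrow\frac{\kappa\theta^2}2 .
\]
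\end{lemma}

\begin{proof}
We have $\E\eta_1=-\E[W;W>c_n]=o(1/c_n)$ and
\[
c_n^2\big|e^{\theta\eta_1/c_n}-1-\theta\eta_1/c_n\big|\le\theta^2(W+\lambda\tau)^2e^{|\theta|(1+\lambda\tau/c_n)} .
\]
For large $n$ the right side is bounded by a fixed integrable variable. Dominated convergence gives
\[
\E e^{\theta\eta_1/c_n}=1+\frac{\theta^2\sigma^2\E\tau+o(1)}{2c_n^2}.
\]

Next let $w_y=\inf\{w:Q(w)>y\}$. For large $y$, subadditivity gives $Q(w_y-1)\ge y-Q(2)$. Hence
\[
\P(Q(W)>y)\le\P(W>w_y-1)\le e^{-(1-o(1))y},
\]
and $e^{\rho Q(W)}\in L^s$ for some $s>1$. By H\"older's inequality and (H3), for some $\delta>0$,
\[
\E\big[e^{|\theta|\lambda\tau/c_n+\rho Q(W)};W>c_n\big]=O\big(\P(W>c_n)^\delta\big)=o(c_n^{-2}).
\]
So the term involving $\rho$ changes the expectation by $o(c_n^{-2})$. The claim follows from the identity $m_n\sigma^2\E\tau/c_n^2=\kappa_nv_n$.
\end{proof}

By independence of the cycles, for $\theta\in\R^K$ and $\rho\in[0,1)$,
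\begin{equation}\label{eq:joint}
\frac1{v_n}\log\E\exp\big\{v_n(\langle\theta,D_n\rangle+\rho H_n)\big\}\longrightarrow\frac{\kappa|\theta|^2}{2K}.
\end{equation}
We write $D_n',H_n'$ for the variables obtained by omitting a deterministic set of cycles of bounded cardinality. They also satisfy \eqref{eq:joint}, and hence the next lemma.

\begin{lemma}\label{lem:fd}
(i) $(D_n,H_n)$ satisfies the large deviation upper bound on $\R^K\times[0,\infty)$ with speed $v_n$ and good rate function $g(z)+h$.

(ii) For $z\in\R^K$ and $\delta,h>0$, we have $\liminf v_n^{-1}\log\P(|D_n-z|<\delta,\ H_n<h)\ge-g(z)$.
\end{lemma}

\begin{proof}
Since $H_n\ge0$, the limit in \eqref{eq:joint} is also an upper bound for $\rho<0$. Result~\ref{res:GE} now gives (i), and it gives the lower bound for $D_n$ alone with rate function $g$. For (ii) we may assume $g(z)<\infty$. Decrease $\delta$ so that $g\ge g(z)-h/2$ on the closed $\delta$-ball around $z$. By (i), the event $\{|D_n-z|\le\delta,\ H_n\ge h\}$ has probability at most $\exp\{-v_n(g(z)+h/2-o(1))\}$. This is negligible compared with $\P(|D_n-z|<\delta)$.
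\end{proof}

\begin{lemma}\label{lem:approx}
Let $a,\eps>0$, and let $K$ be sufficiently large. For all large $n$ there is an event $\Omega_n$ with $\P(\Omega_n^c)\le e^{-av_n}$ on which
\[
\max_{j\le n}\tau_j\le r_n,\qquad \max_{j\le n}\Big|\frac{T_j}n-\frac j{m_n}\Big|\le\eps,\qquad \|\hat Y_n-\varphi_n-\zeta_n\|_\infty\le\eps .
\]
In particular, $\max_{j\le n}|\eta_j|\le c_n+\lambda r_n=o(b_n)$ on $\Omega_n$.
\end{lemma}

\begin{proof}
The first bound fails with probability at most $n\P(\tau>r_n)$. By Chernoff's bound, the estimate
\[
\max_{j\le n+1}|T_j/n-j/m_n|\le\min\{\eps,1/(2K)\}
\]
fails with probability exponentially small in $n$. Both probabilities are $o(e^{-av_n})$. Put $N(t)\triangleq\max\{j:T_j\le t\}$. For large $n$, the last estimate implies $|N(nt)-m_nt|\le m_n/K$ for all $t\in[0,1]$.

Apply the maximal inequality to the exponential martingale of the $\eta_j$ with parameter $\pm\sqrt K/c_n$. By Lemma~\ref{lem:mgf}, for $0\le k\le K$,
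\[
\P\Big(\sup_{0\le x\le m_n/K}\big|\Sigma_n(km_n/K+x)-\Sigma_n(km_n/K)\big|>\frac\eps4\Big)\le2e^{-v_n(\eps\sqrt K/4-\kappa/2-o(1))}.
\]
Take $K$ so large that $\eps\sqrt K/4-\kappa/2>a$, and let $\Omega_n$ be the complement of all these exceptional events.

On $\Omega_n$, let $t\in[k/K,(k+1)/K]$. Then $\Sigma_n(N(nt))$ is within $\eps/2$ of $\Sigma_n(km_n/K)$, and $\varphi_n(t)$ is within $\eps/4$ of the same number. Finally, $\hat Y_n(t)-\zeta_n(t)-\Sigma_n(N(nt))$ involves only the cycle in progress. Its absolute value is at most $(c_n+\lambda r_n)/b_n$, which tends to $0$.
\end{proof}

\subsection{Sufficient conditions}\label{sub:suff}

We need the following analytic facts, proved in Section~\ref{sec:technical}. A partition means a finite partition of $[0,1]$ into intervals of positive length.

\begin{lemma}\label{lem:analytic}
Let $q\in\mathcal Q$ and $\kappa\in[0,\infty)$.
\begin{itemize}
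\item[(i)] If continuous paths $\varphi_n$ with $\varphi_n(0)=0$ converge uniformly to $\varphi$, and $\zeta_n\to\zeta$ weakly as measures on $[0,1]$, then $\varphi_n+\zeta_n\to\varphi+\zeta$ in $\D$.
\item[(ii)] For $\zeta\in\D^\uparrow$ and any partition $\mathcal P$, we have $\sum_{B\in\mathcal P}q(\zeta(B))\le J_q(\zeta)$. The left side tends to $J_q(\zeta)$ as the mesh tends to $0$.
\item[(iii)] $I_{\kappa,q}$ is a good rate function, and it determines $\kappa$ and $q$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{prop:suff}
Assume (H1)--(H3). If $(b_n,v_n)$ is admissible and $q_n\to q\in\mathcal Q$ pointwise, then $\hat Y_n$ satisfies the LDP with speed $v_n$ and rate function $I_{\kappa,q}$.
\end{proposition}

\begin{proof}
\emph{Upper bound.} Let $F$ be closed and $0<a<\inf_FI_{\kappa,q}$. The compact set $\mathcal C=\{I_{\kappa,q}\le a\}$ is at distance more than $2\eps$ from $F$ for some $\eps>0$. Choose $K$ and $\Omega_n$ by Lemma~\ref{lem:approx}, and let $\mathcal L=\{(z,h):h\ge0,\ g(z)+h\le a\}$. We claim that, for some $\delta>0$ and all large $n$,
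\[
\Omega_n\cap\{\hat Y_n\in F\}\subseteq\{\operatorname{dist}((D_n,H_n),\mathcal L)\ge\delta\}.
\]
Given the claim, Lemma~\ref{lem:fd}(i) yields $\limsup v_n^{-1}\log\P(\hat Y_n\in F)\le-a$, as required.

If the claim fails, there are a subsequence and outcomes in $\Omega_n\cap\{\hat Y_n\in F\}$ along which $(D_n,H_n)\to(z,h)\in\mathcal L$. Then $\varphi_n$ converges uniformly to a path $\varphi$ with $G_\kappa(\varphi)=g(z)$. Since $q$ is unbounded, \eqref{eq:H} shows that $\zeta_n(1)$ is bounded. So we may assume that $\zeta_n\to\zeta$ weakly.

Move the mass $x_{n,j}$ of each cycle to one point of its support, and call the resulting measure $\zeta_n^\circ$. No mass moves by more than $r_n/n$, so $\zeta_n^\circ\to\zeta$ as well. If the interior endpoints of a partition $\mathcal P$ are not atoms of $\zeta$, then \eqref{eq:H} and subadditivity give
\[
h\ge\liminf_n\sum_{B\in\mathcal P}q_n\big(\zeta_n^\circ(B)\big)\ge\sum_{B\in\mathcal P}q\big(\zeta(B)\big).
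\]
The last step uses the monotonicity of $q_n$ and the left continuity of $q$. By Lemma~\ref{lem:analytic}(ii), $J_q(\zeta)\le h$, so $\varphi+\zeta\in\mathcal C$. By Lemma~\ref{lem:analytic}(i), $\hat Y_n$ is eventually within $2\eps$ of $\mathcal C$. This contradicts $\hat Y_n\in F$.

\emph{Lower bound.} Let $O$ be open, and let $\varphi+\zeta\in O$ with $G_\kappa(\varphi)+J_q(\zeta)<a<\infty$. Move the mass of each cell of a fine partition to its midpoint. By Lemma~\ref{lem:analytic}, this keeps the path in $O$ and does not increase $J_q$. We may therefore assume
\[
\zeta=\sum_{i=1}^Lx_i\one_{[t_i,1]},\qquad 0<t_1<\dots<t_L<1,\quad x_i>0,\quad L\ge0 .
\]
Fix a small $\eps>0$. Choose $K$ as in Lemma~\ref{lem:approx} and so large that the polygonal interpolation of $\varphi$ is within $\eps$ of $\varphi$. Its increment vector $z$ satisfies $g(z)\le G_\kappa(\varphi)$ by the Cauchy--Schwarz inequality. Let $j_i=\lfloor t_im_n\rfloor$, omit these cycles from $D_n',H_n'$, and put $h=\min\{1,q(\eps)/2\}$. Consider
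\[
E_n=\bigcap_{i=1}^L\{x_i<W_{j_i}/b_n\le x_i+\eps\}\cap\{|D_n'-z|<\eps/K,\ H_n'<h\}.
\]
If $L\ge1$, then $q$ is finite and strictly increasing. By (H1), the $i$th event then has probability $e^{-v_n(q(x_i)+o(1))}$. Independence and Lemma~\ref{lem:fd}(ii) give
\[
\liminf_n v_n^{-1}\log\P(E_n)\ge-G_\kappa(\varphi)-J_q(\zeta).
\]
By the choice of $a$, the same bound holds for $E_n\cap\Omega_n$.

On $E_n\cap\Omega_n$, for large $n$, we have $\|\varphi_n-\varphi\|_\infty\le3\eps$. Cycle $j_i$ is large and contributes to $\zeta_n$ a mass in $(x_i,x_i+\eps]$, carried by $[t_i-2\eps,t_i+2\eps]\subset(0,1)$. The other cycles contribute less than $\eps$ in total, because $H_n'<h<q_n(\eps)$. By Lemma~\ref{lem:analytic}(i), these facts imply $\hat Y_n\in O$ if $\eps$ was chosen small enough.
\end{proof}

The terminal value can be estimated without assuming that $q_n$ converges. Put
\[
\Phi_n(x)\triangleq\inf_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\kappa_n}+q_n(y)\Big\}.
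\]

\begin{lemma}\label{lem:end}
Assume (H1)--(H3). Let $(b_n,v_n)$ be admissible, and suppose that $\sup_n\Phi_n(x)<\infty$ for each $x$. If $0<x'<x<x''$, then
\[
\Phi_n(x')-o(1)\le-v_n^{-1}\log\P(\hat Y_n(1)>x)\le\Phi_n(x'')+o(1).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:approx} with $\eps=\min\{x-x',x''-x\}/3$ and $a>1+\sup_n\{\Phi_n(x')+\Phi_n(x'')\}$.

Take a finite grid in $[0,x']$ that contains both endpoints and has gaps at most $\eps$. On $\Omega_n\cap\{\hat Y_n(1)>x\}$, let $y$ be the largest grid point not exceeding $\zeta_n(1)$. Then $H_n\ge q_n(y)$, and $\varphi_n(1)\ge x'-y$ unless $y=x'$. For each grid point, \eqref{eq:joint} bounds the probability of this event by
\[
\exp\big\{-v_n\big(\theta(x'-y)-\kappa\theta^2/2+\rho q_n(y)-o(1)\big)\big\}.
\]
Here $\rho\in[0,1)$ and $\theta\ge0$ are fixed, with $\theta=0$ if $y=x'$. For $y<x'$, take $\theta=(x'-y)/\kappa$ if $\kappa>0$, and take $\theta$ large if $\kappa=0$. In each case the bound is at most $\exp\{-v_n(\rho\Phi_n(x')-o(1))\}$. Summing over the grid and letting $\rho\uparrow1$ proves the first inequality.

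For the second, let $y_n$ attain $\Phi_n(x'')$ up to $o(1)$. It suffices to consider subsequences along which $y_n\to y$. Put $s=x''-y$, and note that $s=0$ if $\kappa=0$. Omit the first cycle from $D_n'$, and let $z=(s/K,\dots,s/K)$, so that $g(z)=s^2/(2\kappa)$. By (H1) and Lemma~\ref{lem:fd}(ii),
\[
\P\big(W_1\ge y_nb_n,\ |D_n'-z|<\eps/K\big)\ge e^{-v_n(q_n(y_n)+g(z)+o(1))}\ge e^{-v_n(\Phi_n(x'')+o(1))}.
\]
On the intersection of this event with $\Omega_n$, we have $\zeta_n(1)\ge y_n-c_n/b_n$ and $\varphi_n(1)\ge s-\eps-o(1)$. Hence $\hat Y_n(1)\ge x''-2\eps-o(1)>x$ there.
\end{proof}

\subsection{Necessary conditions}\label{sub:nec}

We now assume only (H1) and (H2). If paths $\xi_n$ satisfy an LDP with a good rate function, the level sets are bounded in the uniform norm, and so
\begin{equation}\label{eq:tight}
\lim_{x\to\infty}\limsup_{n\to\infty}v_n^{-1}\log\P(\|\xi_n\|_\infty\ge x)=-\infty .
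\end{equation}

\begin{lemma}\label{lem:growth}
Let $\lambda<\infty$, and let $\hat Y_n$ satisfy an LDP with speed $v_n$ and a good rate function. If $v_n=o(n)$ or $b_n=n$, then $\lim_{x\to\infty}\liminf_nq_n(x)=\infty$. In particular, $\liminf_nq_n(1)>0$.
\end{lemma}

\begin{proof}
We have $\P(W-\lambda\tau>w)\ge\P(W>2w)-\P(\lambda\tau>w)$. By (H1) and (H2), there is therefore $c>0$ such that $\P(W-\lambda\tau>w)\ge ce^{-2Q(2w)}$ for all $w\ge0$. Evaluating $\hat Y_n$ at the end of the first cycle gives
\[
ce^{-2Q(2xb_n)}\le\P(\|\hat Y_n\|_\infty\ge x)+\P(\tau>n).
\]
The last term is exponentially small in $n$. It is negligible at speed $v_n$ if $v_n=o(n)$, and negligible compared with the left side if $b_n=n$. Now use \eqref{eq:tight}. The last assertion follows by subadditivity.
\end{proof}

Let $\chi_j\triangleq W_j-\lambda\tau_j$ and $V_j\triangleq W_j+\lambda\tau_j$, and write $V=V_1$. If $b_n=n$, then
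\begin{equation}\label{eq:crude}
n\|\hat Y_n\|_\infty\le\max_{k\le n}\Big|\sum_{j\le k}\chi_j\Big|+\max_{j\le n}V_j .
\end{equation}
The next lemma is the reason why Theorems~\ref{thm:main} and \ref{thm:borel} need no growth condition.

\begin{lemma}\label{lem:moments}
Let $\lambda<\infty$ and $b_n=n$. If $\hat Y_n$ satisfies an LDP with a good, nondegenerate rate function, then (H3) holds.
\end{lemma}

\begin{proof}
Let $\omega(y)=\sup_{z\ge y}z\P(V>z)$, which tends to $0$ because $\E V<\infty$. By nondegeneracy, there are $a,\eps>0$ such that $\P(\|\hat Y_n\|_\infty>4\eps)\ge e^{-av_n}$ for large $n$.

The mean of $\chi_1\one\{V\le\eps n\}$ tends to $0$. Hence \eqref{eq:crude} and Kolmogorov's inequality give, for large $n$,
\[
\P(\|\hat Y_n\|_\infty>4\eps)\le n\P(V>\eps n)+\frac{\E[V^2;V\le\eps n]}{4\eps^2n}.
\]
Moreover, $\E[V^2;V\le\eps n]\le2\int_0^{\eps n}z\P(V>z)dz\le2\sqrt n\,\E V+2\eps n\,\omega(\sqrt n)$. Thus, for a constant $C$,
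\begin{equation}\label{eq:speedlower}
e^{-av_n}\le C\big(\omega(\sqrt n)+n^{-1/2}\big).
\end{equation}

Fix $L\ge7$. By \eqref{eq:tight} there is $x$ such that $\P(\hat Y_n(1)>x)\le e^{-Lav_n}$ for large $n$. Put $x_1=x+2\lambda$ and $k=\lfloor n/(2\E\tau)\rfloor$. If $T_k\le n$ and $V_j>x_1n$ for some $j\le k$, then $\hat Y_n(1)>x$. Since $k\P(V>x_1n)\to0$, for large $n$ we obtain
\[
\tfrac12k\P(V>x_1n)\le e^{-Lav_n}+\P(T_k>n)\le C_L\big(\omega(\sqrt n)+n^{-1/2}\big)^L .
\]
The last step uses \eqref{eq:speedlower} and the exponential decay of $\P(T_k>n)$. For $z\ge y^3$ apply this with $n=\lfloor z/x_1\rfloor$, which exceeds $y^2$ when $y$ is large. It follows that, for some $y_0>1$ with $\omega(y_0)<1$,
\[
\omega(y^3)\le\max\{\omega(y),1/y\}^{L-1},\qquad y\ge y_0 .
\]
Let $\psi_i$ be the infimum of $-\log\omega(y)/\log y$ over $y_0^{3^i}\le y\le y_0^{3^{i+1}}$. Then $\psi_0>0$ and $\psi_{i+1}\ge\frac{L-1}3\min\{\psi_i,1\}$. Since $(L-1)/3\ge2$, eventually $\psi_i\ge(L-1)/3$. As $L$ is arbitrary, $\P(W>w)$ decays faster than any power. By (H1), this is (H3).
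\end{proof}

\begin{proposition}\label{prop:lln}
Under (H1) and (H2), all assertions of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
Under (b), (H3) holds, and so $\lambda<\infty$. Under (a), $\lambda<\infty$ follows from \eqref{eq:tight}, since $\bar Y_n(1)\to\lambda\le\infty$ almost surely. Take $b_n=n$. Then $\|\bar Y_n-\lambda e-\hat Y_n\|_\infty\le\lambda/n$, so by Result~\ref{res:unique} we may work with $\hat Y_n$.

If (b) holds, apply Proposition~\ref{prop:suff} with $v_n=Q(n)$, $\kappa=0$ and $q(x)=x^\alpha$. This gives the LDP with rate function $I_\alpha$ for $\bar Y_n$, and hence (a).

Assume (a), with speed $v_n$ and with rate function $I$ for $\hat Y_n$. Lemma~\ref{lem:moments} gives (H3). Lemma~\ref{lem:growth} gives $v_n=O(Q(n))=o(n)$, so $(n,v_n)$ is admissible with $\kappa=0$.

Suppose that $q_n(1)\to\infty$ along a subsequence. Then $q_n(x)\to\infty$ for every $x>0$, and Proposition~\ref{prop:suff} and uniqueness of rate functions give $I=I_{0,\infty}$. This rate function is degenerate, which is excluded. Hence, for each $x>0$, the numbers $q_n(x)$ are eventually bounded above and away from zero.

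Since $\kappa_n\to0$, we have $q_n(x')\le\Phi_n(x)\le q_n(x)$ for $x'<x$ and large $n$. Put $q(x)=\inf\{I(\xi):\xi(1)\ge x\}$. By the LDP, all limit points of $-v_n^{-1}\log\P(\hat Y_n(1)>x)$ lie in $[q(x),q(x+)]$. Together with Lemma~\ref{lem:end}, this gives
\[
q(x-)\le\liminf_nq_n(x)\le\limsup_nq_n(x)\le q(x+),\qquad x>0 .
\]
So $q$ is finite and positive on $(0,\infty)$. By monotonicity, $Q(tx)/v_{\lfloor t\rfloor}\to q(x)$ as $t\to\infty$ at each continuity point $x$ of $q$. Therefore $Q(ty)/Q(t)$ has a finite positive limit for all $y$ outside a countable set. By Result~\ref{res:rv}, $Q$ is regularly varying with some index $\alpha$. Consequently $q_n(x)\to cx^\alpha$ for some $c\in(0,\infty)$.

Lemma~\ref{lem:growth} gives $\alpha>0$, and (H2) gives $\alpha\le1$. This proves (b) and $v_n\sim Q(n)/c$. The rate function is identified by uniqueness.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}--\ref{thm:tail}}

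If $f$ is asymptotically increasing, the function $Q$ in \eqref{eq:Q} is concave and nonnegative, hence subadditive. It satisfies (H1) by Theorem~\ref{thm:busy} and (H2) by \eqref{eq:Qbounds}. Thus Theorem~\ref{thm:main} is a case of Proposition~\ref{prop:lln}. If $\log f(x)=o(x)$, then (H3) holds by \eqref{eq:subexp}.

\begin{proof}[Proof of Theorem~\ref{thm:borel}]
Restarting the sum after $\nu(w)$ cycles gives $\nu(w+w')\le\nu(w)+\nu'$, where $\nu'$ is independent of $\nu(w)$ and distributed as $\nu(w')$. Hence $R$ is subadditive. This is the classical ``new worse than used'' property of geometric sums \cite{Brown}. Also $R$ is finite and nondecreasing, and it tends to infinity.

Keep each regeneration time independently with probability $1/2$. The retained times again cut the sequence into i.i.d.\ cycles whose length has an exponential moment, and $\lambda$ is unchanged. The area of a new cycle exceeds $w$ with probability $\E2^{1-\nu(w)}=2e^{-R(w)}$. So the new cycles satisfy (H1) with $Q=R$. If $R(w)=o(w)$, Proposition~\ref{prop:lln} gives all the assertions.

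Otherwise $R(w)/w$ has a positive limit by subadditivity, and $W$ has an exponential moment. By \eqref{eq:crude} and Chernoff's bound, $\P(\|\bar Y_n-\lambda e\|_\infty>\eps)$ is then exponentially small in $n$ for every $\eps>0$. Every rate function at a sublinear speed is therefore degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scales}]
Sufficiency is Proposition~\ref{prop:suff}. Conversely, assume an LDP with a good rate function $I$, so that Lemma~\ref{lem:growth} applies.

Suppose that $\kappa_n\to\infty$ along a subsequence. For the normalization $b_n\sqrt{\kappa_n}$, the two limits in the theorem are $1$ and, by Lemma~\ref{lem:growth}, $\infty$. Proposition~\ref{prop:suff} then gives $\P(\hat Y_n(1)>\sqrt{\kappa_n})\ge e^{-v_n}$ for large $n$ in the subsequence. This contradicts \eqref{eq:tight}, so $\kappa_n$ is bounded.

By concavity, $(1\wedge x)q_n(1)\le q_n(x)\le(1\vee x)q_n(1)$. By Helly's theorem and Lemma~\ref{lem:growth}, every subsequence has a further subsequence along which $\kappa_n\to\kappa<\infty$ and $q_n\to q\in\mathcal Q$. Proposition~\ref{prop:suff} and uniqueness give $I=I_{\kappa,q}$. By Lemma~\ref{lem:analytic}(iii), the pair $(\kappa,q)$ does not depend on the subsequence. Hence the limits exist.
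\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $v_n=\min\{b_n^2/n,Q(b_n)\}$. Then $\kappa_n\le\sigma^2$ and $q_n(1)\ge1$, and for each $n$ one of these is an equality. It follows that $\Phi_n(x)\le\min\{x^2/(2\kappa_n),q_n(x)\}$ is bounded in $n$, and that $\Phi_n(1)\ge\min\{1/(8\sigma^2),1/2\}$. Passing to subsequences, we may assume that $\kappa_n$ converges.

Concavity gives $\Phi_n(sx)\le s^2\Phi_n(x)$ for $s\ge1$. Apply Lemma~\ref{lem:end} with $x=1$, and let $x'\uparrow1$ and $x''\downarrow1$. This yields $-\log\P(\hat Y_n(1)>1)\sim v_n\Phi_n(1)$. The right side differs from the infimum in the theorem by at most $Q(0)$.
\end{proof}

\section{Tail asymptotics for the area under a busy period}\label{sec:busy}

In this section we prove Theorem~\ref{thm:busy}. Until the last subsection, $f$ is unbounded and nondecreasing. Note that $W=\sum_{i=0}^{\tau-1}f(S_i)$, where $S_0=0$.

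\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For integers $0\le k\le m$ and $0\le j\le h$, let $E$ be the event that
\[
S_1,\dots,S_m>0,\quad S_k=\max_{0\le i\le m}S_i,\quad \lceil S_k\rceil=h,\quad \lceil S_m\rceil=j,\quad \sum_{i=0}^mf(S_i)>w .
\]
Then $\P(E)\le e^{2\beta+\gamma-Q(w)}$.
\end{proposition}

\begin{proof}
If $f(h+1)=0$, the event is empty. Otherwise put $\ell=\gamma/f(h+1)$ and, for $x\in\R$,
\[
u(x)=\min\{\ell f(x^+),\gamma\},\qquad \theta^\pm(x)=\vartheta^\pm(u(x)),\qquad \Gamma^\pm(x)=\int_0^x\theta^\pm(y)\,dy .
\]
The functions $\theta^\pm$ take values in $[0,\beta]$ and satisfy
\begin{equation}\label{eq:onestep}
\E\exp\{\theta^\pm(x)U+u(x)\}\le1 .
\end{equation}
Since $\theta^+$ is nonincreasing and $\theta^-$ is nondecreasing, for all $x,y\in\R$,
\begin{equation}\label{eq:convex}
\theta^+(x)(y-x)\ge\Gamma^+(y)-\Gamma^+(x),\qquad \theta^-(y)(y-x)\ge\Gamma^-(y)-\Gamma^-(x).
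\end{equation}
For $k\le i\le m$ let $\tilde S_i=j-(U_{i+1}+\dots+U_m)$, and define
\[
\Xi=\sum_{i=1}^k\big[\theta^+(S_{i-1})U_i+u(S_{i-1})\big]+\sum_{i=k+1}^m\big[\theta^-(\tilde S_i)U_i+u(\tilde S_i)\big].
\]
The two sums are independent. In the first, integrate out $U_k,U_{k-1},\dots,U_1$ in that order. In the second, integrate out $U_{k+1},U_{k+2},\dots,U_m$ in that order, using that $\tilde S_i$ depends only on $U_{i+1},\dots,U_m$. By \eqref{eq:onestep}, $\E e^\Xi\le1$.

On $E$ we have $S_i\le\tilde S_i\le h+1$ for $k\le i\le m$. Therefore the terms involving $u$ add up to at least $\ell\sum_{i\ne k}f(S_i)\ge\ell w-\gamma$. Since $U_i=S_i-S_{i-1}$, and also $U_i=\tilde S_i-\tilde S_{i-1}$ for $i>k$, \eqref{eq:convex} shows that the other terms add up to at least
\[
\Gamma^+(S_k)+\Gamma^-(j)-\Gamma^-(\tilde S_k)\ge\Gamma^+(h+1)-2\beta-\Gamma^-(h+1)=A(\ell)-2\beta .
\]
The last equality holds because $\Delta(\ell f(x))=0$ for $x\ge h+1$. Thus $\Xi\ge Q(w)-2\beta-\gamma$ on $E$, and Markov's inequality completes the proof.
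\end{proof}

\subsection{The lower bound}

Let $\Lambda^*(v)\triangleq\sup_{\theta\ge0}\{\theta v-\Lambda(\theta)\}\ge0$, so that $\Lambda^*(0)=\gamma$. We say that a block of $m$ consecutive increments \emph{has slope at least} $v$ if, for each $i\le m$, its first $i$ terms sum to at least $vi$.

\begin{lemma}\label{lem:slopes}
(i) If $\Lambda^*(v)<a<\infty$, there is $c>0$ such that, for every $m\ge0$, a block of length $m$ has slope at least $v$ with probability at least $ce^{-am}$.

(ii) For $u\in[0,\gamma)$ and $\delta>0$ there are $v^+>0>v^-$ with $\Lambda^*(v^\pm)<u+(\vartheta^\pm(u)\pm\delta)v^\pm$.
\end{lemma}

\begin{proof}
(i) We use the classical cyclic shift argument. If $S_m\ge vm$, the cyclic shift of $(U_1,\dots,U_m)$ that starts just after a minimizer of $S_i-vi$, $0\le i<m$, has slope at least $v$. So the probability in question is at least $\P(S_m\ge vm)/m$. By Result~\ref{res:cramer}, this exceeds $e^{-am}$ for large $m$. In particular $\P(U\ge v)>0$, so the probability is positive for every $m$.

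(ii) Let $\Lambda_+$ equal $\Lambda$ on $[0,\infty)$ and $\infty$ elsewhere. It is convex and lower semicontinuous, so $\Lambda_+(\theta)=\sup_v\{\theta v-\Lambda^*(v)\}$. At $\theta=\vartheta^\pm(u)\pm\delta$ we have $\Lambda_+(\theta)>-u$. Hence there is $v$ with $\theta v-\Lambda^*(v)>-u$. Since $\theta_0v-\Lambda^*(v)\le-\gamma<-u$, it follows that $(\theta-\theta_0)v>0$. Thus $v$ has the required sign.
\end{proof}

\begin{proposition}\label{prop:lower}
For $\eps>0$ there is $c>0$, depending only on $\eps$ and the law of $U$, such that
\[
\P(W>w)\ge c\exp\{-(1+\eps)^2(\ell w+A(\ell))\}\qquad\text{for all }\ell>0,\ w\ge0 .
\]
\end{proposition}

\begin{proof}
We first make choices that do not depend on $f$, $\ell$ or $w$. Since $\Delta$ is continuous and positive on $[0,\gamma)$, there are $0=u_0<\dots<u_N=\gamma/(1+\eps)$ and $\delta>0$ such that
\begin{equation}\label{eq:grid}
\Delta(u_j)+2\delta\le(1+\eps)\Delta(u_{j+1}),\qquad 0\le j<N .
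\end{equation}
For $j<N$, choose $v_j^\pm$ by Lemma~\ref{lem:slopes}(ii) with $u=u_j$. Put
\[
a_j^\pm=u_j+(\vartheta^\pm(u_j)\pm\delta)v_j^\pm,\qquad t_j=\frac1{v_j^+}+\frac1{|v_j^-|},\qquad h_0=1+\sum_{j<N}|v_j^-| .
\]
Then $a_j^\pm>\Lambda^*(v_j^\pm)\ge0$, and
\begin{equation}\label{eq:roundtrip}
\frac{a_j^+}{v_j^+}+\frac{a_j^-}{|v_j^-|}=u_jt_j+\Delta(u_j)+2\delta .
\end{equation}

Now let $x_j=\inf\{x\ge0:\ell f(x)\ge u_j\}$, so that $0=x_0\le\dots\le x_N<\infty$. We have $\ell f(x)\ge u_j$ for $x>x_j$, and $\ell f(x)<u_{j+1}$ for $x<x_{j+1}$. For $H\in[0,x_N]$ put $d_j=(\min\{x_{j+1},H\}-x_j)^+$. Then
\begin{equation}\label{eq:riemann}
\sum_{j<N}d_j\Delta(u_{j+1})\le A(\ell).
\end{equation}
By continuity in $H$, we can choose $H\in[0,x_N]$ and $s\ge0$, with $s=0$ unless $H=x_N$, such that
\begin{equation}\label{eq:budget}
\sum_{j<N}u_jt_jd_j+u_Ns=\ell w+1 .
\end{equation}
We require consecutive blocks of increments to behave as follows.
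\begin{enumerate}
\item A fixed number of positive steps take the walk above $h_0$. This has a fixed positive probability.
\item For $j=0,\dots,N-1$, a block of length $\lceil d_j/v_j^+\rceil$ has slope at least $v_j^+$.
\item A block of length $\lceil s\rceil$ has slope at least $0$.
\item For $j=N-1,\dots,0$, a block of length $\lceil d_j/|v_j^-|\rceil$ has slope at least $v_j^-$.
\end{enumerate}
Blocks with $d_j=0$ are empty. If $d_j>0$, then $\sum_{i<j}d_i=x_j$ and $\sum_{i\ge j}d_i=H-x_j$. During ascending block $j$ the walk is then at least $h_0+x_j$. During descending block $j$ it is at least
\[
h_0+H-\sum_{i\ge j}(d_i+|v_i^-|)\ge1+x_j .
\]
If $s>0$, the walk is above $x_N$ during step 3. Hence it stays positive throughout, and \eqref{eq:budget} gives $\ell W\ge\ell w+1$. So $W>w$.

Apply Lemma~\ref{lem:slopes}(i) with $a=a_j^\pm$ in steps 2 and 4, and with $a=(1+\eps)\gamma=(1+\eps)^2u_N$ in step 3. The blocks are independent, and rounding their lengths costs only a constant. By \eqref{eq:roundtrip}, and then by \eqref{eq:grid}, \eqref{eq:riemann} and \eqref{eq:budget},
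\begin{align*}
-\log\P(W>w)&\le C+\sum_{j<N}d_j\big(u_jt_j+\Delta(u_j)+2\delta\big)+(1+\eps)^2u_Ns\\
&\le C+(1+\eps)^2\big(\ell w+1+A(\ell)\big).
\end{align*}
The constant $C$ depends only on $\eps$ and the law of $U$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:busy}}

The lower bound in \eqref{eq:busy} follows from Proposition~\ref{prop:lower} by optimizing over $\ell$ and renaming $\eps$.

For the upper bound, let $\bar m=\lceil Q(w)/\gamma\rceil$ and $\bar h=\lceil Q(w)/\beta\rceil$. Then $\P(\tau>\bar m)\le e^{-Q(w)}$. Since $e^{\beta S_i}$ is a supermartingale, also $\P(\sup_iS_i>\bar h)\le e^{-Q(w)}$. Outside these two events, $\{W>w\}$ is covered by the events of Proposition~\ref{prop:upper} with $m<\bar m$ and $h\le\bar h$; take $m=\tau-1$. There are at most $\bar m^2(\bar h+1)^2$ of them. This proves \eqref{eq:busy}.

Finally, let $f$ be asymptotically increasing, and let $W^*$ be the area for $f^*$. For $\eps\in(0,1)$ there is $C'$ such that $(1-\eps)f^*-C'\le f\le f^*$. Hence
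\[
\P\Big(W^*>\frac{1+\eps}{1-\eps}w\Big)-\P(C'\tau>\eps w)\le\P(W>w)\le\P(W^*>w).
\]
The subtracted term is negligible because $Q(w)=o(w)$. Concavity gives $Q(sw)\le sQ(w)$ for $s\ge1$. Applying \eqref{eq:busy} to $f^*$ and letting $\eps\downarrow0$ proves \eqref{eq:busyasy}. \qed

\section{Remaining technical proofs}\label{sec:technical}

\subsection{Proof of Lemma \ref{lem:analytic}}

(i) For $\zeta\in\D^\uparrow$ and $s\in[0,1]$ set
\[
t_\zeta(s)=\inf\{t\in[0,1]:t+\zeta(t)\ge s(1+\zeta(1))\},\qquad u_\zeta(s)=s(1+\zeta(1))-t_\zeta(s).
\]
This is the parametrization of $\zeta$ along which $t+u$ grows linearly. The function $t_\zeta$ is the quantile function of the normalized measure $dt+d\zeta$. It is continuous because this measure has full support, and it fixes $0$ and $1$. Weak convergence gives $t_{\zeta_n}\to t_\zeta$ pointwise, and monotonicity makes the convergence uniform. Hence $u_{\zeta_n}\to u_\zeta$ uniformly too. The pairs $(u_{\zeta_n}+\varphi_n\circ t_{\zeta_n},t_{\zeta_n})$ parametrize $\varphi_n+\zeta_n$, and they converge uniformly to a parametrization of $\varphi+\zeta$.

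(ii) Representations of this type are known \cite{BB,Gantert}; we include the argument. The function $q$ is subadditive and left continuous, and $q(x)\le q'(0)x$. Therefore
\[
q(\zeta(B))\le\sum_{t\in B}q(\zeta(\{t\}))+q'(0)\zeta^{(c)}(B),
\]
and summing over $B$ gives the inequality.

For the limit, fix $\eps\in(0,1)$, and let $F$ be the finite set of atoms of mass at least $\eps$. If the mesh is small, no cell contains two points of $F$, and each cell that avoids $F$ has mass at most $2\eps$. Moreover, the cells that avoid $F$ have total mass at least $(1-\eps)\zeta^{(c)}(1)$. By concavity,
\[
\sum_{B\in\mathcal P}q(\zeta(B))\ge\sum_{t\in F}q(\zeta(\{t\}))+\frac{q(2\eps)}{2\eps}(1-\eps)\zeta^{(c)}(1).
\]
The right side tends to $J_q(\zeta)$ as $\eps\downarrow0$.

(iii) Let $\zeta_n\to\zeta$ weakly. Apply (ii) to partitions whose interior endpoints are not atoms of $\zeta$. Since $q$ is lower semicontinuous, this gives $\liminf J_q(\zeta_n)\ge J_q(\zeta)$. Also $J_q(\zeta)\ge q(\zeta(1))$, so the level sets of $J_q$ have bounded mass and are weakly compact. The level sets of $G_\kappa$ are compact in the uniform norm, by the Arzel\`a--Ascoli theorem and weak lower semicontinuity of the $L^2$ norm. By (i), the infimum defining $I_{\kappa,q}$ is attained when it is finite, and each level set of $I_{\kappa,q}$ is a continuous image of a compact set.

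In any decomposition of $x\one_{[1/2,1]}$, the measure $\zeta$ has an atom of mass $x$. In any decomposition of $-e$, we have $\varphi(1)\le-1$. Hence $I_{\kappa,q}(x\one_{[1/2,1]})=q(x)$ and $I_{\kappa,q}(-e)=1/(2\kappa)$. \qed

\subsection{Proof of Corollary \ref{cor:rv} and Example \ref{ex}}

By concavity, $Q(w')\sim Q(w)$ whenever $w'\sim w\to\infty$. We may therefore assume $f=f^*$. A change of variables gives
\[
\frac{Q(xf(x))}x=\inf_{\ell>0}\Big\{\ell+\int_0^\infty\Delta\Big(\ell\frac{f(xy)}{f(x)}\Big)dy\Big\}.
\]
Let $p>0$. For fixed $\ell$ and large $x$, the integrand is at most $\beta$ and vanishes outside a fixed bounded interval. The integral therefore converges to
\[
\int_0^\infty\Delta(\ell y^p)\,dy=C_p\ell^{-1/p},\qquad C_p\triangleq\int_0^\beta(-\Lambda(\theta))^{1/p}d\theta .
\]
The integrals are nonincreasing in $\ell$, so the convergence is locally uniform on $(0,\infty)$. The limit tends to infinity as $\ell\downarrow0$. Hence the infimum converges to $\min_\ell\{\ell+C_p\ell^{-1/p}\}=B(p)$. For $f(x)=x^p$ it equals $B(p)$ for every $x>0$.

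If $p=0$, apply \eqref{eq:Qbounds} with $w=xf(x)$. Use the point $\eps x$ in the upper bound and the point $x/\eps$ in the lower bound. Letting $x\to\infty$, then $\eps\downarrow0$, then $u\uparrow\gamma$, gives $Q(xf(x))\sim\gamma x$.

In both cases $Q/B(p)$ is an asymptotic inverse of $xf(x)$. By Result~\ref{res:rv} it is regularly varying with index $1/(1+p)$. The other assertions of the corollary follow by computing $\kappa$ and $q$ in Theorem~\ref{thm:scales}.

Example~\ref{ex}(i) is a case of $p=0$. For (ii), use \eqref{eq:Qbounds} with $x=(\log w)^{1/r}$ in the upper bound. In the lower bound use $x=((1-\eps)\log w)^{1/r}$, and let $\eps,u\downarrow0$.

In (iii) we have $f(ax)=af(x)$, so $A(\ell/a)=aA(\ell)$ and $Q(a^2w)=aQ(w)$. Regular variation would then force $Q(w)=Q(1)\sqrt w$ for all $w>0$. But \eqref{eq:Qbounds}, with $x=1$ and $x=\sqrt a$, gives
\[
Q(1)\le\gamma+\beta,\qquad Q(\sqrt a)\ge\sqrt a\,\min\{\gamma/2,\Delta(\gamma/2)\}.
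\]
For large $a$ this contradicts $Q(\sqrt a)=a^{1/4}Q(1)$. \qed

\appendix
\section{Results from the literature}

\begin{result}[Cram\'er's theorem \cite{CP}]\label{res:cramer}
For any i.i.d.\ real increments and any $v\in\R$,
\[
\lim_{m\to\infty}\frac1m\log\P(S_m\ge vm)=-\sup_{\theta\ge0}\{\theta v-\Lambda(\theta)\}.
\]
\end{result}

\begin{result}[{\cite[Theorems 2.3.6 and 4.5.3]{DZ}}]\label{res:GE}
Let $\Xi_n$ be random vectors in $\R^k$ and let $v_n\to\infty$. Suppose that $\limsup v_n^{-1}\log\E e^{v_n\langle\theta,\Xi_n\rangle}\le L(\theta)$ for all $\theta$, where $L$ is finite near the origin. Then $\Xi_n$ satisfies the large deviation upper bound with the convex conjugate of $L$ as rate function. If the limit exists and equals $L$, and $L$ is finite and differentiable everywhere, the lower bound holds too.
\end{result}

\begin{result}[{\cite[Lemma 4.1.4 and Theorem 4.2.13]{DZ}}]\label{res:unique}
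In a metric space, a sequence satisfies the LDP at a given speed with at most one rate function. An LDP with a good rate function passes from $\xi_n$ to $\xi_n'$ if their distance is bounded by a deterministic sequence tending to zero.
\end{result}

\begin{result}[{\cite[Theorems 1.4.1, 1.5.3 and 1.5.12]{BGT}}]\label{res:rv}
Let $F$ be measurable and eventually positive. If $F(ty)/F(t)$ has a finite positive limit as $t\to\infty$ for all $y$ in a set of positive measure, then $F$ is regularly varying. If $F$ is locally bounded and regularly varying with index $\rho>0$, then $F(x)\sim\sup_{y\le x}F(y)$. In that case $F$ has an asymptotic inverse, which is unique up to asymptotic equivalence and regularly varying with index $1/\rho$.
\end{result}

\begin{thebibliography}{99}\small
\bibitem{Arcones} Arcones MA (2002) Large and moderate deviations of empirical processes with nonstandard rates. \emph{Statist. Probab. Lett.} 57:315--326.
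\bibitem{BBLZ} Bazhba M, Blanchet J, Laeven RJA, Zwart B (2022) Large deviations asymptotics for unbounded additive functionals of diffusion processes. arXiv:2202.10799.
\bibitem{BBRZ20} Bazhba M, Blanchet J, Rhee CH, Zwart B (2020) Sample path large deviations for L\'evy processes and random walks with Weibull increments. \emph{Ann. Appl. Probab.} 30:2695--2739.
\bibitem{BBRZ} Bazhba M, Blanchet J, Rhee CH, Zwart B (2025) Sample-path large deviations for unbounded additive functionals of the reflected random walk. \emph{Math. Oper. Res.} 50(1):711--742.
\bibitem{BGT} Bingham NH, Goldie CM, Teugels JL (1987) \emph{Regular Variation} (Cambridge University Press).
\bibitem{BGM} Blanchet J, Glynn P, Meyn S (2013) Large deviations for the empirical mean of an M/M/1 queue. \emph{Queueing Syst.} 73:425--446.
\bibitem{BB} Bouchitt\'e G, Buttazzo G (1990) New lower semicontinuity results for nonconvex functionals defined on measures. \emph{Nonlinear Anal.} 15:679--692.
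\bibitem{BKLP} Brosset F, Klein T, Lagnoux A, Petit P (2020) Large deviations at the transition for sums of Weibull-like random variables. arXiv:2007.08164.
\bibitem{Brown} Brown M (1990) Error bounds for exponential approximations of geometric convolutions. \emph{Ann. Probab.} 18:1388--1402.
\bibitem{CP} Cerf R, Petit P (2011) A short proof of Cram\'er's theorem in $\R$. \emph{Amer. Math. Monthly} 118:925--931.
\bibitem{DZ} Dembo A, Zeitouni O (1998) \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer).
\bibitem{DG} Djellout H, Guillin A (2001) Moderate deviations for Markov chains with atom. \emph{Stochastic Process. Appl.} 95:203--217.
\bibitem{DV} Donsker MD, Varadhan SRS (1975) Asymptotic evaluation of certain Markov process expectations for large time, I. \emph{Comm. Pure Appl. Math.} 28:1--47.
\bibitem{DM10} Duffy KR, Meyn SP (2010) Most likely paths to error when estimating the mean of a reflected random walk. \emph{Performance Evaluation} 67:1290--1303.
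\bibitem{DM14} Duffy KR, Meyn SP (2014) Large deviation asymptotics for busy periods. \emph{Stochastic Systems} 4:300--319.
\bibitem{EL} Eichelsbacher P, L\"owe M (2003) Moderate deviations for i.i.d.\ random variables. \emph{ESAIM Probab. Stat.} 7:209--218.
\bibitem{Gantert} Gantert N (1998) Functional Erd\H{o}s--R\'enyi laws for semiexponential random variables. \emph{Ann. Probab.} 26:1356--1369.
\bibitem{KM} Kontoyiannis I, Meyn SP (2003) Spectral theory and limit theorems for geometrically ergodic Markov processes. \emph{Ann. Appl. Probab.} 13:304--362.
\bibitem{MM} Majumdar SN, Meerson B (2019) Statistics of first-passage Brownian functionals. arXiv:1911.06668.
\bibitem{Nagaev} Nagaev AV (1969) Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I, II. \emph{Theory Probab. Appl.} 14:51--64, 193--208.
\bibitem{PW} Perfilev E, Wachtel V (2017) Local asymptotics for the area under the random walk excursion. arXiv:1708.06189.
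\bibitem{PuW} Puhalskii AA, Whitt W (1997) Functional large deviation principles for first-passage-time processes. \emph{Ann. Appl. Probab.} 7:362--381.
\bibitem{Smith} Smith NR (2021) Anomalous scaling and first-order dynamical phase transition in large deviations of the Ornstein--Uhlenbeck process. arXiv:2109.14972.
\end{thebibliography}

\end{document}
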